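\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\Brun}{Brun}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Brunnian mapping classes and least dilatations]{Brunnian mapping classes and the Farb--Leininger--Margalit conjecture on least dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farb, Leininger and Margalit \cite{FLM} showed that a Brunnian pseudo-Anosov mapping class of a surface with $p\ge5$ punctures has entropy greater than $\log(p/4)$. They conjectured a lower bound that is linear in $p$ and independent of the genus. We prove the conjecture: the dilatation of such a class satisfies
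\[
 \lambda\ge 2^p/24 .
\]
The proof labels the intersection points of a curve and its image by homology classes, and shows that each puncture doubles the number of labels that must occur.

We extend this in two ways. First, the least entropy in genus $g$ is comparable to $p+\log(g+1)$, with absolute constants. Second, every linked finite set of fixed points of a surface diffeomorphism of entropy $h$ has a linked subset with fewer than $h/\log2+5$ points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Sb$ be a closed connected oriented surface of genus $g$, let $P\subset\Sb$ be a set of $p$ marked points, and put $S=S_{g,p}=\Sb\setminus P$. Filling in a puncture $z\in P$ gives a surface $S_z=S\cup\{z\}$ and a homomorphism of pure mapping class groups $d_z:\PMod(S)\to\PMod(S_z)$. The Brunnian subgroup is
\[
 \Brun(S_{g,p}):=\bigcap_{z\in P}\ker d_z .
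\]
Whittlesey \cite{Whittlesey} showed that for $g=0$ and $p\ge5$ all of its nontrivial elements are pseudo-Anosov. Brunnian braids have recently been used in the study of the Burau representation \cite{BBB} and of the pentagon equation \cite{Ren}. In this paper we determine, up to a bounded factor, how much entropy the Brunnian condition forces.

Write $\lambda(f)$ for the dilatation of a pseudo-Anosov class $f$, and put
\[
 L_{g,p}:=\inf\{\log\lambda(f): f\in\Brun(S_{g,p})\text{ is pseudo-Anosov}\}.
\]
Farb, Leininger and Margalit \cite{FLM} proved that
\begin{equation}\label{eq:FLM}
 L_{g,p}>\log(p/4)\qquad(g\ge0,\ p\ge5),
\end{equation}
and conjectured that the growth is at least linear:
\begin{equation}\label{eq:conj}
 L_{g,p}\ge Ap+B\qquad(g\ge0,\ p\ge5)
\end{equation}
for some constants $A,B>0$. A Brunnian class is a point-pushing class, so Dowdall's estimate \cite{Dowdall} also applies to it. That estimate is again logarithmic, of order $\log(g+p)$. We know of no earlier bound that is better than logarithmic in $p$. For the related problems on point-pushing groups, surface braid groups and the Johnson filtration, see \cite{AT,Loving,MP}.

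Our argument resembles an idea of Ren \cite{Ren}. He compares two braids that agree after each strand deletion, namely the two sides of the pentagon, and extracts information from their Brunnian defect by abelianizing groups defined by the deletions. We compare a curve $c$ and its image $f(c)$. These curves are isotopic in every $S_z$, and the defect is now the finite set $c\cap f(c)$. Two of its points that cancel in $S_z$ determine a loop in the kernel of $\pi_1(S)\to\pi_1(S_z)$. After abelianization, the kernels for the various $z$ become lines in almost independent directions. We show that every point of the defect has a neighbor in each of these directions. This gives our first result, in which $i$ and $i_z$ denote geometric intersection numbers in $S$ and in $S_z$.

\begin{Th}[Theorem~\ref{th:cube}]\label{th:intro-cube}
Let $p\ge5$, and let $a,b$ be simple closed curves in $S_{g,p}$ with $i(a,b)>0$. If $i_z(a,b)=0$ for every $z\in P$, then
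\[
 i(a,b)\ge2^{p-3}.
\]
\end{Th}

In genus zero there are such pairs with $i(a,b)=2^{p-2}$, so the bound is optimal up to a factor of two. Our main result is a consequence.

\begin{Th}[Theorem~\ref{th:main}]\label{th:intro-main}
Let $g\ge0$ and $p\ge5$. Every pseudo-Anosov class $f\in\Brun(S_{g,p})$ satisfies
\[
 \lambda(f)\ge 2^p/24 .
\]
\end{Th}

Next we add a lower bound in terms of the genus and a construction. Together they give the order of magnitude of $L_{g,p}$ in both variables at once.

\begin{Th}[Theorem~\ref{th:order}]\label{th:intro-order}
For all $g\ge0$ and $p\ge5$,
\[
 \tfrac15\bigl(p\log2+\log(g+1)\bigr)+\tfrac15\log\tfrac{32}{27}
 \ \le\ L_{g,p}\ <\
 4\bigl(p\log2+\log(g+1)\bigr).
\]
In particular, the conjecture \eqref{eq:conj} holds.
\end{Th}

For fixed $g$, the limit points of $L_{g,p}/p$ as $p\to\infty$ therefore lie between $\log2$ and $4\log2$. We do not determine the exact constant.

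Finally, we give an application to surface dynamics. A finite set $Q$ of fixed points of a diffeomorphism $F$ of $\Sb$ is \emph{linked} if $F$ is not isotopic to the identity relative to $Q$. Brunnian classes show that a minimal linked set can be arbitrarily large. Its size is nevertheless bounded linearly by the entropy.

\begin{Th}[Theorem~\ref{th:linked}]\label{th:intro-linked}
Let $F$ be an orientation-preserving $C^1$ diffeomorphism of $\Sb$ with topological entropy $h$. Every linked finite set of fixed points of $F$ contains a linked subset with fewer than $h/\log2+5$ points.
\end{Th}

Several of our tools come from earlier work. The homology classes attached to pairs of intersection points are those used in Heegaard Floer theory \cite{OS}. Their signed sum is a multivariable form of the pairing of Moody and Bigelow \cite{Moody,Bigelow}. Our counting argument is an elementary relative of the rank bound for multigraded differential modules in \cite{BD}. The passage from intersection numbers to dilatations is the surgery argument of \cite{FLM}, and the bound in terms of the genus follows the method of Teichm\"uller \cite{Teichmuller} and Kra \cite{Kra}. We include proofs of these last two steps in the form we need.

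Here is the plan of the paper. Section~2 fixes conventions and introduces the defect of a curve. Section~3 abelianizes it and proves the intersection bound. Section~4 derives the lower bounds for dilatations. Section~5 constructs Brunnian classes of small dilatation. Section~6 treats reducible classes and linked fixed points.

\section{Brunnian classes and the defect of a curve}

Unless stated otherwise, $p\ge5$. A \emph{curve} is a simple closed curve. A curve in $S$ is \emph{essential} if it does not bound a disk in $\Sb$ containing at most one marked point. For a mapping class $f$, the equation $f(c)=c$ refers to isotopy classes.

\subsection{Curves and bigons}
Two transverse curves are in \emph{minimal position} if they realize their geometric intersection number. A \emph{bigon} is an embedded disk, without punctures, bounded by one arc of each curve. We use the following standard facts, both in $S$ and in $S_z$.

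\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Two transverse curves that are not null-homotopic are in minimal position if and only if they form no bigon. If they form a bigon, then they form an innermost one, whose interior misses both curves \cite[Proposition~1.7]{FM}.
\item\label{C2} If two curves form no bigon, then a lift of one and a lift of the other to the universal cover meet at most once \cite[Lemma~1.8]{FM}.
\item\label{C3} A null-homotopic curve bounds a disk. Two disjoint homotopic curves that are not null-homotopic bound an annulus \cite{Epstein}.
\end{enumerate}

By \ref{C3}, an essential curve of $S$ is not null-homotopic in any $S_z$.

\subsection{Pseudo-Anosov classes}
We also need three facts about mapping classes.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A pseudo-Anosov class of dilatation $\lambda$ has a representative $F:\Sb\to\Sb$ that is affine for a Euclidean metric with finitely many cone points. Away from the cone points and marked points, $F$ stretches by $\lambda$ and $\lambda^{-1}$ in two orthogonal directions \cite{Thurston,FLP}. Thus $F$ is $\lambda$-Lipschitz and $\lambda^2$-quasiconformal.
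\item\label{M2} The Birman exact sequence identifies $\ker d_z$ with $\pi_1(S_z,z)$. A class corresponds to the track $\gamma$ of $z$ under an isotopy from the identity in $S_z$ \cite[Theorem~4.6]{FM}. If the class is pseudo-Anosov, then $\gamma$ fills $S_z$ \cite{Kra}. This means that, in a complete hyperbolic metric of finite area, $\gamma$ is freely homotopic to a closed geodesic whose complementary regions are disks and once-punctured disks.
\item\label{M3} Let $a,b$ be essential curves in minimal position such that every component of $\Sb\setminus(a\cup b)$ is a disk with at most one marked point, and put $\mu=i(a,b)$. The group generated by the Dehn twists $T_a,T_b$ has a representation in $\mathrm{PSL}_2(\R)$ with
\[
 T_a\longmapsto\begin{pmatrix}1&-\mu\\0&1\end{pmatrix},\qquad
 T_b\longmapsto\begin{pmatrix}1&0\\\mu&1\end{pmatrix}.
\]
An element with hyperbolic image is pseudo-Anosov, and its dilatation is the spectral radius of the image; see \cite{Thurston} and \cite[Theorem~14.1]{FM}.
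\end{enumerate}

\subsection{The defect of a curve}
Let $e_z\in H_1(S;\Q)$ be the class of a small positive loop around $z$. The only linear relation among these classes is $\sum_z e_z=0$, and
\begin{equation}\label{eq:kernel}
 \ker\bigl(H_1(S;\Q)\to H_1(S_z;\Q)\bigr)=\Q e_z .
\end{equation}
The next lemma says that the defect $c\cap f(c)$ of a curve moved by $f$ can be removed in every $S_z$, but not in $S$.

\begin{Lemma}\label{lem:defect}
Let $f\in\Brun(S)$.
\begin{enumerate}
\item The class $f$ acts trivially on $H_1(S;\Q)$.
\item If $c$ is essential and $f(c)\ne c$, then $i(c,f(c))>0$, while $i_z(c,f(c))=0$ for every $z\in P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $v\in H_1(S;\Q)$, equation \eqref{eq:kernel} gives $f_*v-v\in\bigcap_z\Q e_z=0$. This proves (1).

The curves $c$ and $f(c)$ are isotopic in $S_z$, so $i_z(c,f(c))=0$. Suppose that $f(c)$ has a representative $d$ disjoint from $c$. By \ref{C3}, for each $z$ the curves $c$ and $d$ bound an annulus in $S_z$. This annulus contains $z$, because $c$ and $d$ are not isotopic in $S$, and it contains no other marked point. Hence $\Sb\setminus(c\cup d)$ has at least $p$ components. This is impossible, since two disjoint curves leave at most three.
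\end{proof}

\section{The abelianized defect and intersection numbers}

In this section $a$ and $b$ are curves in minimal position in $S$, with $a\cap b\ne\emptyset$. In particular both are essential.

\subsection{Labels of intersection points}
Put
\[
 V:=H_1(S;\Q)/\bigl(\Q[a]+\Q[b]\bigr),
\]
and let $\bar e_z$ be the image of $e_z$ in $V$.

\begin{Def}
For $x,y\in a\cap b$, let $\varepsilon(x,y)\in V$ be the class of a loop that goes from $x$ to $y$ in $a$ and returns in $b$. Fix $x_0\in a\cap b$. The \emph{abelianized defect} of the pair $(a,b)$ is the finite set
\[
 \mathcal D(a,b):=\{\varepsilon(x_0,x):x\in a\cap b\}\subset V .
\]
\end{Def}

The class $\varepsilon(x,y)$ does not depend on the two paths, because $[a]$ and $[b]$ vanish in $V$. It satisfies
\begin{equation}\label{eq:cocycle}
 \varepsilon(x,y)+\varepsilon(y,w)=\varepsilon(x,w).
\end{equation}

The main step is the following.

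\begin{Prop}\label{prop:neighbor}
Let $z\in P$ satisfy $i_z(a,b)=0$ and $\bar e_z\ne0$. For every $x\in a\cap b$ there is $y\in a\cap b$ such that $\varepsilon(x,y)$ is a nonzero multiple of $\bar e_z$.
\end{Prop}

\begin{proof}
Let $\pi:U\to S_z$ be the universal cover of the filled surface. Then $U$ is a plane, $Z=\pi^{-1}(z)$ is closed and discrete, and $U\setminus Z$ is a covering space of $S$. Choose a lift $\tilde x$ of $x$, and let $\tilde a,\tilde b$ be the components of $\pi^{-1}(a),\pi^{-1}(b)$ through $\tilde x$. They are properly embedded lines, since $a$ and $b$ are not null-homotopic in $S_z$ and $\pi_1(S_z)$ is torsion-free.

We first show that $\tilde a\cap\tilde b$ has at least two points. By \ref{C1}, applied in $S_z$, there are curves $a=a_0,a_1,\dots,a_m$ with $a_m\cap b=\emptyset$, where $a_{l+1}$ is obtained by pushing $a_l$ across an innermost bigon in $S_z$. Each push removes the two corners of the bigon and leaves the other intersection points in place. Suppose that $x$ is removed in passing from $a_j$ to $a_{j+1}$. For $l\le j$, let $\tilde a_l$ be the lift of $a_l$ through $\tilde x$. For $l<j$, the line $\tilde a_{l+1}$ is obtained from $\tilde a_l$ by replacing some subarcs with arcs that have the same endpoints and miss $\pi^{-1}(b)$. Therefore
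\[
 \tilde a_j\cap\tilde b\subset\tilde a\cap\tilde b .
\]
The bigon that removes $x$ lifts to a bigon with a corner at $\tilde x$ and sides on $\tilde a_j$ and $\tilde b$. Its other corner is a second point of $\tilde a\cap\tilde b$.

Now choose $\tilde u,\tilde v\in\tilde a\cap\tilde b$ that are consecutive along $\tilde b$, and let $u,v$ be their images in $a\cap b$. The arcs of $\tilde a$ and $\tilde b$ between $\tilde u$ and $\tilde v$ form a Jordan curve in $U\setminus Z$. It bounds a compact disk $\Delta\subset U$. Let $k$ be the number of points of $Z$ in $\Delta$.

If $k=0$, then $\Delta$ lies in $U\setminus Z$ and lifts to the universal cover of $S$. There a lift of $a$ and a lift of $b$ meet twice, contrary to \ref{C1} and \ref{C2}. Hence $k\ge1$. In $U\setminus Z$, the positively oriented boundary of $\Delta$ is homologous to the sum of $k$ small positive loops around points of $Z$. Each of these projects to a loop of class $e_z$. Consequently
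\begin{equation}\label{eq:positive}
 \varepsilon(u,v)=\pm k\,\bar e_z\ne0 .
\end{equation}

Finally, $\varepsilon(x,u)$ and $\varepsilon(x,v)$ are represented by projections of loops in $\tilde a\cup\tilde b$. These projections are null-homotopic in $S_z$, so both classes lie in $\Q\bar e_z$ by \eqref{eq:kernel}. They are different by \eqref{eq:cocycle} and \eqref{eq:positive}. Thus one of them is nonzero, and we take $y=u$ or $y=v$.
\end{proof}

\subsection{Counting the labels}

\begin{Lemma}\label{lem:cube}
Let $v_1,\dots,v_r\in V$ be linearly independent, and let $\mathcal D\subset V$ be finite and nonempty. Suppose that for every $\xi\in\mathcal D$ and every $j$, the line $\xi+\Q v_j$ contains a second point of $\mathcal D$. Then $\mathcal D$ has at least $2^r$ elements.
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Choose a linear form $\phi$ on $V$ with $\phi(v_r)=1$ and $\phi(v_j)=0$ for $j<r$. By the hypothesis for $v_r$, the form $\phi$ takes at least two values on $\mathcal D$. Each nonempty level set of $\phi$ in $\mathcal D$ satisfies the hypothesis for $v_1,\dots,v_{r-1}$, and so has at least $2^{r-1}$ elements.
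\end{proof}

\begin{Th}\label{th:cube}
Let $a,b$ be curves in $S$ with $i(a,b)>0$ and $i_z(a,b)=0$ for every $z\in P$. Then $i(a,b)\ge2^{p-3}$. If moreover $[a]=\pm[b]$ in $H_1(S;\Q)$, then $i(a,b)\ge2^{p-2}$.
\end{Th}

\begin{proof}
Put $a$ and $b$ in minimal position, and let $r$ be the dimension of the span of the $\bar e_z$. The $e_z$ span a space of dimension $p-1$. Hence $r\ge p-3$, and $r\ge p-2$ when $[a]=\pm[b]$. Choose $r$ independent vectors among the $\bar e_z$. By Proposition~\ref{prop:neighbor} and \eqref{eq:cocycle}, the set $\mathcal D(a,b)$ satisfies the hypothesis of Lemma~\ref{lem:cube} for these vectors. Therefore
\[
 i(a,b)=\#(a\cap b)\ge\#\mathcal D(a,b)\ge2^r. \qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:defect}, this gives the following.

\begin{Cor}\label{cor:gap}
Let $f\in\Brun(S)$ and let $c$ be an essential curve. Either $f(c)=c$, or $i(c,f(c))\ge2^{p-2}$.
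\end{Cor}

\begin{Rem}
The argument uses the set of labels and not their signed sum in the group ring of $V$. We do not know whether that sum can vanish. Cancellation plays no role above, because all points of $Z$ in the embedded disk $\Delta$ contribute to \eqref{eq:positive} with the same sign.
\end{Rem}

\section{Lower bounds for the dilatation}

\subsection{From intersection numbers to dilatations}
The following is a version of the surgery argument of \cite{FLM}. In this proposition the number of punctures is arbitrary, and $f$ may permute them.

\begin{Prop}\label{prop:surgery}
Let $f$ be a pseudo-Anosov class of a punctured surface, with dilatation $\lambda$. There is an essential curve $c$ with $i(c,f(c))\le6\lambda$.
\end{Prop}

\begin{proof}
Let $N_0$ be the minimum of $i(c,f(c))$ over essential curves $c$. We may assume that $N_0\ge3$. Take $F$ and the metric from \ref{M1}, and write $|\cdot|$ for length. We work with polygonal curves that avoid the cone points and marked points. Let $s$ be the infimum of the lengths of essential curves. A sufficiently short curve lies in a disk with at most one marked point, so $s>0$.

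Fix $\eta>0$. Choose an essential curve $c$ with $|c|<(1+\eta)s$, and let $d$ be a small perturbation of $F(c)$ transverse to $c$. Then
\begin{equation}\label{eq:lengths}
 |c|<(1+\eta)s,\qquad |d|<(1+\eta)\lambda s .
\end{equation}
An innermost bigon can be removed by replacing its longer side with a close parallel copy of its shorter side. This increases lengths by an arbitrarily small amount. So we may assume that $c$ and $d$ are in minimal position and still satisfy \eqref{eq:lengths}. They meet in $N\ge N_0$ points.

These points cut $d$ into $N$ arcs. Choose two consecutive arcs, $\delta_1$ from $x_0$ to $x_1$ and $\delta_2$ from $x_1$ to $x_2$, whose union $\delta$ has length at most $2|d|/N$. The points $x_0,x_1,x_2$ are distinct and cut $c$ into three arcs. Removing the interior of the longest leaves an arc $c'$ that contains all three points and has $|c'|\le\frac23|c|$. We claim that
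\begin{equation}\label{eq:claim}
 s\le|\delta|+|c'| .
\end{equation}

For $j=1,2$, let $c_j$ be the subarc of $c'$ joining the ends of $\delta_j$. Then $\gamma_j=\delta_j\cup c_j$ is a simple closed curve. If $\gamma_1$ or $\gamma_2$ is essential, then \eqref{eq:claim} holds. Otherwise each $\gamma_j$ bounds a disk $D_j\subset\Sb$ with at most one marked point, and by \ref{C1} it has exactly one. The connected set $c\setminus c_j$ misses $\gamma_j$. It cannot lie in $D_j$, because $c$ is essential. Hence $c$ misses the interior of $D_j$.

It follows that, near $x_1$, the disk $D_1$ is one of the four quadrants formed by $c$ and $d$. So $\delta_2$ starts outside $D_1$. Since the interior of $\delta_2$ misses $\gamma_1$, the arc $\delta_2$ misses the interior of $D_1$. Thus the interior of $D_1$ misses $\gamma_2$, and in the same way the interior of $D_2$ misses $\gamma_1$. As $\gamma_1\ne\gamma_2$, the two interiors are disjoint, and
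\[
 D_1\cap D_2=\gamma_1\cap\gamma_2=c_1\cap c_2
\]
is a point or an arc. A thin regular neighborhood of $D_1\cup D_2$ is therefore a disk with exactly two marked points. Its boundary is essential, since a sphere with at most three punctures has no pseudo-Anosov class. The length of this boundary can be made arbitrarily close to
\[
 |\delta|+|c_1|+|c_2|-2|c_1\cap c_2|\le|\delta|+|c'| .
\]
This proves \eqref{eq:claim}.

By \eqref{eq:lengths} and \eqref{eq:claim},
\[
 1\le(1+\eta)\Bigl(\frac{2\lambda}{N_0}+\frac23\Bigr).
\]
Letting $\eta$ tend to zero gives $N_0\le6\lambda$.
\end{proof}

\begin{Th}\label{th:main}
Every pseudo-Anosov class $f\in\Brun(S_{g,p})$, with $p\ge5$, satisfies $\lambda(f)\ge2^p/24$.
\end{Th}

\begin{proof}
A pseudo-Anosov class fixes no essential curve. For the curve $c$ of Proposition~\ref{prop:surgery}, Corollary~\ref{cor:gap} gives
\[
 2^{p-2}\le i(c,f(c))\le6\lambda(f). \qedhere
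\]
\end{proof}

\subsection{Dependence on the genus}
For the second bound we fill in only one puncture. We need a weak form of Teichm\"uller's displacement theorem \cite{Teichmuller}. Hyperbolic metrics have curvature $-1$.

\begin{Lemma}\label{lem:displacement}
Let $G$ be a $K$-quasiconformal homeomorphism of the hyperbolic plane that is smooth off a discrete set and extends by the identity to the circle at infinity. Then $G$ moves each point a distance at most $\frac{\sqrt3}{2}\pi\sqrt K$.
\end{Lemma}

\begin{proof}
Use the strip model $\{0<\im w<\pi\}$, in which the line $\im w=\pi/2$ is a geodesic with arc length parameter $\re w$. If a point is moved a distance $D>0$, we may choose the model so that this point is $\pi\sqrt{-1}/2$ and its image is $D+\pi\sqrt{-1}/2$. Let $R$ be the rectangle $0<\re w<D$ in the strip, and let $\mathbf 1_R$ be its indicator function.

For $0<x<D$, the vertical segment $I_x=\{\re w=x\}$ separates the given point from the right end of the strip. So $G(I_x)$ separates the image point from that end, and hence reaches the region $\re w\ge D$. Both endpoints of $G(I_x)$ have real part $x$. The part of $G(I_x)$ in $R$ therefore has Euclidean length at least $2(D-x)$. Write $y=\im w$. The Cauchy--Schwarz inequality and the bound $|\partial_yG|^2\le K\Jac G$ give, for almost every $x$,
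\[
 4(D-x)^2\le\Bigl(\int_0^\pi(\mathbf 1_R\circ G)\,|\partial_yG|\,dy\Bigr)^2
 \le\pi K\int_0^\pi(\mathbf 1_R\circ G)\,\Jac G\,dy .
\]
Integrating over $0<x<D$ yields $\frac43D^3\le\pi K\cdot\mathrm{Area}(R)=\pi^2KD$.
\end{proof}

\begin{Prop}\label{prop:genus}
Let $z\in P$. Every pseudo-Anosov class $f\in\ker d_z$ satisfies
\[
 \lambda(f)\ge\frac{2}{\sqrt3}\,(2g+p-3).
\]
\end{Prop}

\begin{proof}
Take $F$ and the metric from \ref{M1}. Give $S_z$ the complete hyperbolic metric in the same conformal class. It has area $2\pi(2g+p-3)$. Let $\gamma$ be the loop of \ref{M2}, and let $\ell$ be the length of the closed geodesic freely homotopic to it.

Each complementary region of this geodesic lifts to the upper half-plane, or to its quotient by a horizontal translation. On both spaces the form $dx/y$ has norm one and its differential is the area form. Its integral over a closed horocycle tends to zero in the cusp. By Stokes' theorem, the area of each region is at most its perimeter. The perimeters add up to at most $2\ell$, so
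\[
 \ell\ge\pi(2g+p-3).
\]

Lift an isotopy from the identity to $F$ to the universal cover of $S_z$, starting at the identity. It ends at a $\lambda(f)^2$-quasiconformal map $G$ that commutes with all deck transformations. The continuous extension of $G$ to the circle at infinity fixes the attracting point of every hyperbolic deck transformation. These points are dense, so the extension is the identity. The map $G$ sends a lift of $z$ to the other end of a lift of $\gamma$, which is at distance at least $\ell$. Lemma~\ref{lem:displacement} gives $\ell\le\frac{\sqrt3}{2}\pi\lambda(f)$, and the result follows.
\end{proof}

\section{Brunnian classes of small dilatation}

Our examples are commutators of two Dehn twists. The two curves are built from a pair of arcs by repeated doubling.

\subsection{Admissible pairs of arcs}
Let $\alpha,\beta$ be transverse simple arcs in $\Sb$ that cross at least once. We assume that their four endpoints are distinct marked points and that their interiors miss $P$. A \emph{region} is a component of $\Sb\setminus(\alpha\cup\beta)$. Its \emph{corners} are the quadrants that it occupies at crossings. In this subsection we allow $p=4$.

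\begin{Def}
The pair $(\alpha,\beta)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item Every region is an open disk containing at most one marked point.
\item Every region with exactly two corners contains a marked point.
\item For every $z\in P$ other than the four endpoints, an isotopy with compact support in $S_z$ carries $\beta$ off $\alpha$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{lem:arcs}
For $g\ge0$ and $p\ge4$, the surface $S_{g,p}$ has an admissible pair with at most $(2g+2)\,2^{p-4}$ crossings. For $g=0$ it has one with exactly $2^{p-4}$ crossings.
\end{Lemma}

\begin{proof}
First let $p=4$, so that (iii) is empty. For $g=0$, take two arcs that cross once.

For $g\ge1$, the closed surface $\Sb$ has two curves in minimal position that cut it into disks and cross at most $2g$ times \cite{AH}. Each disk has at least four corners. Choose a crossing, and replace the first curve by an arc that starts just before this crossing, goes once around, and ends just after it, with the two ends running side by side. In the union of the two curves, this splits one vertex into an edge and adds two dangling edges. So it adds one crossing, the regions remain disks, and no region loses a corner. Do the same to the second curve, and mark the four endpoints. The resulting pair is admissible and has at most $2g+2$ crossings.

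It remains to add one marked point to an admissible pair while doubling the number of crossings. Let $u,v$ be the endpoints of $\beta$, and fix isotopies as in (iii). Choose a disk neighborhood $W$ of $\beta$ that contains no marked point other than $u$ and $v$, and is so thin that each of these isotopies carries $W$ off $\alpha$. Add a marked point $v'\in W\setminus\beta$, so close to $v$ that it lies outside the supports of the isotopies. Let $\beta'\subset W$ be the U-shaped arc that starts at $v$, runs along one side of $\beta$, turns around $u$, and comes back along the other side to $v'$. It crosses $\alpha$ twice as often as $\beta$ does.

The old regions persist as disks with the same marked points. The region at the open end of the U gains two corners, and the others keep their number of corners. The new regions lie inside the U. They are unmarked rectangles, together with one disk that has two corners and contains $u$. So $(\alpha,\beta')$ satisfies (i) and (ii).

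For the marked points that were not endpoints before, the old isotopies prove (iii). The only remaining point to check is $u$. In $S_u$ the arc $\beta'$ can be retracted inside $W$ to a short arc from $v$ to $v'$, which misses $\alpha$. Hence $(\alpha,\beta')$ is admissible.
\end{proof}

\subsection{The order of the least entropy}

\begin{Prop}\label{prop:upper}
For $g\ge0$ and $p\ge5$, there is a pseudo-Anosov class $f\in\Brun(S_{g,p})$ with
\[
 \lambda(f)<\bigl(2^p(g+1)\bigr)^4 .
\]
\end{Prop}

\begin{proof}
Let $(\alpha,\beta)$ be the pair of Lemma~\ref{lem:arcs}, with $N$ crossings. Let $a$ and $b$ be the boundaries of thin regular neighborhoods of $\alpha$ and $\beta$. They are essential and meet in $4N$ points. The components of $\Sb\setminus(a\cup b)$ are of three kinds:
\begin{enumerate}
\item the regions of $(\alpha,\beta)$, slightly shrunk, with the same marked points and the same number of corners;
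\item unmarked rectangles, at the crossings and between consecutive crossings;
\item four disks with two corners, each containing one endpoint of an arc.
\end{enumerate}
By (ii) and \ref{C1}, the curves are in minimal position. By (i), they satisfy the hypothesis of \ref{M3}, with
\[
 \mu=i(a,b)=4N\le2^{p-1}(g+1).
\]

Put $f=T_aT_bT_a^{-1}T_b^{-1}$. The commutator of the two matrices in \ref{M3} has trace $2+\mu^4$. Hence $f$ is pseudo-Anosov, and
\[
 \lambda(f)<2+\mu^4<(2\mu)^4\le\bigl(2^p(g+1)\bigr)^4 .
\]
If $z$ is an endpoint of $\alpha$, then $a$ bounds a once-punctured disk in $S_z$, so $d_z(T_a)=1$. The same holds for $\beta$ and $T_b$. For every other $z$, condition (iii) makes $a$ and $b$ disjoint in $S_z$, so the two twists commute there. In all cases $d_z(f)=1$.
\end{proof}

\begin{Rem}
The curves in this proof have $i_z(a,b)=0$ for all $z$, and for $g=0$ they have $i(a,b)=2^{p-2}$. These are the examples mentioned after Theorem~\ref{th:intro-cube}.
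\end{Rem}

\begin{Th}\label{th:order}
For all $g\ge0$ and $p\ge5$,
\[
 \tfrac15\log\bigl(\tfrac{32}{27}\,2^p(g+1)\bigr)\le L_{g,p}<4\log\bigl(2^p(g+1)\bigr).
\]
Thus \eqref{eq:conj} holds with $A=\frac15\log2$ and $B=\frac15\log\frac{32}{27}$.
\end{Th}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Let $f$ be a Brunnian pseudo-Anosov class. Since $2g+p-3\ge2(g+1)$, Proposition~\ref{prop:genus} gives $\lambda(f)\ge\frac4{\sqrt3}(g+1)$. Multiplying the fourth power of this inequality by that of Theorem~\ref{th:main}, we obtain
\[
 \lambda(f)^5\ge\frac{256}{9}(g+1)^4\cdot\frac{2^p}{24}\ge\frac{32}{27}\,2^p(g+1). \qedhere
\]
\end{proof}

\section{Linked fixed points and entropy}

\subsection{Reducible Brunnian classes}
To apply our bound to an arbitrary diffeomorphism, we remove the assumption that the class is pseudo-Anosov.

\begin{Prop}\label{prop:reducible}
Let $p\ge5$. Every nontrivial class $f\in\Brun(S_{g,p})$ preserves a subsurface on which it is pseudo-Anosov with dilatation at least $2^p/24$.
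\end{Prop}

\begin{proof}
By the Nielsen--Thurston classification \cite[Chapter~13]{FM}, the class $f$ preserves a possibly empty system $C$ of disjoint, pairwise non-isotopic essential curves with the following property. Some power $f^k$, $k\ge1$, preserves each curve of $C$ and each component of $S\setminus C$, and acts on each component either trivially or as a pseudo-Anosov class. Here the ends of a component are regarded as punctures.

Suppose that no component is pseudo-Anosov. Then $f^k$ is a product of powers of the twists about the curves of $C$. It is nontrivial, because $\ker d_z$ is torsion-free by \ref{M2}. Let $c\in C$ occur with nonzero exponent, and let $z\in P$. Twists about disjoint, pairwise non-isotopic essential curves of $S_z$ form a basis of a free abelian group \cite[Lemma~3.17]{FM}. Since $d_z(f^k)=1$, the curve $c$ is either inessential in $S_z$ or isotopic in $S_z$ to another curve of $C$. In the first case, $c$ bounds a disk with exactly two marked points, one of which is $z$. In the second case, the two curves bound an annulus whose only marked point is $z$. In both cases $z$ is a puncture of a pair of pants adjacent to $c$, and this pair of pants is a component of $S\setminus C$. At most two components are adjacent to $c$, and such a pair of pants has at most two punctures in $P$. This gives $p\le4$, a contradiction.

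So $f^k$ is pseudo-Anosov on some component $Y$. An essential curve $c$ of $Y$ is essential in $S$ and is not fixed by $f^k$. Hence $f(c)\ne c$, and Corollary~\ref{cor:gap} gives $i(c,f(c))\ge2^{p-2}$. In particular $f(Y)=Y$. The restriction of $f$ to $Y$ is pseudo-Anosov, since its $k$-th power is. Intersection numbers in $Y$ are at least those in $S$, so Proposition~\ref{prop:surgery}, applied to $Y$, shows that its dilatation is at least $2^{p-2}/6$.
\end{proof}

\subsection{Small linked subsets}
Let $F$ be a $C^1$ diffeomorphism of $\Sb$ and let $Q$ be a finite invariant set. By a theorem of Bowen \cite{Bowen}, the topological entropy of $F$ is at least the exponential growth rate of its action on $\pi_1(\Sb\setminus Q)$. If the class of $F$ relative to $Q$ has a pseudo-Anosov component of dilatation $\lambda$, then this rate is at least $\log\lambda$ \cite[Expos\'e~10]{FLP}.

\begin{Th}\label{th:linked}
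Let $F$ be an orientation-preserving $C^1$ diffeomorphism of $\Sb$ with topological entropy $h$. Every linked finite set of fixed points of $F$ contains a linked subset with fewer than $h/\log2+5$ points.
\end{Th}

\begin{proof}
Choose a linked subset $Q$ that is minimal under inclusion, and let $q$ be its cardinality. If $q\le4$, there is nothing to prove. Otherwise, by minimality, the class of $F$ relative to $Q$ is a nontrivial element of $\Brun(S_{g,q})$ with $q\ge5$. Proposition~\ref{prop:reducible} and Bowen's theorem give
\[
 h\ge q\log2-\log24>(q-5)\log2 . \qedhere
\]
\end{proof}

The bound also holds under the mixed Brunnian condition of \cite{Ren}, in which only some of the points may be deleted.

\begin{Cor}
Let $F$ and $h$ be as in Theorem~\ref{th:linked}, and let $Q$ be a linked finite set of fixed points. Suppose that there are $n$ points $z\in Q$ for which $Q\setminus\{z\}$ is not linked. Then $h>(n-5)\log2$, whatever the genus and the size of $Q$.
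\end{Cor}

\begin{proof}
Every linked subset of $Q$ contains these $n$ points.
\end{proof}

\end{document}
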